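# Exact conditions for phase-locking in heterogeneous inhibitory networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when $N$ neurons with unequal drives and all-to-all inhibitory coupling can fire in a stable, nearly synchronous volley. Each neuron in a volley is inhibited by those that precede it, so the linearized dynamics has negative coefficients and the known positivity conditions do not apply. For synaptic kernels with a convex onset and tail, we show that stability is decided by the least real eigenvalue of the Jacobian of the locking equations. In particular, a volley is stable if the inhibition is still decaying when its last neuron fires, and unstable if the inhibition is rising when the next-to-last neuron fires. This holds at any coupling strength for exponential tails with sufficiently fast recovery, and below an $N$-independent coupling strength for general tails. For general kernels with a sharp onset, we find the largest spread of drives that every network tolerates, without assuming weak coupling. We evaluate it for integrate-and-fire neurons with double exponential synapses. The results concern nonlinear stability, with no truncation of the memory.

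## I. Introduction

Inhibitory neurons can generate coherent rhythms, but simulations show that small differences in their firing rates may destroy the coherence [1,2]. Here we ask how large these differences can be and what decides the stability of the locked state.

For identical neurons, van Vreeswijk *et al.* [3] showed that inhibition with a nonzero rise time can synchronize a pair. Gerstner *et al.* [4] proved that a large network locks when the synaptic input is increasing at the firing time. Chow [5] extended their formalism to heterogeneous networks. His main theorem states that a locked state is linearly stable if the memory can be truncated and all coefficients of the spike-time perturbation series are positive. He also gave a necessary condition for two neurons. However, once a neuron feels inhibition from an earlier spike of the same volley, one coefficient is negative. Near synchrony was therefore treated in Ref. [5] by a continuity argument, which gives no bound on the heterogeneity.

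Later work has not, to our knowledge, closed this gap. Bressloff and Coombes [6] derived the characteristic equation at strong coupling and showed that states stable at weak coupling can lose stability. Equations of this kind remain the standard tool [7], but their roots must be found for each state. For instantaneous pulses, stability has been proved for synchrony [8], for heterogeneous volleys shorter than the delay [9], and for more general patterns [10]. These proofs use non-negative stability matrices, as does Ermentrout's criterion for phase oscillators [11]. Negative weights have been handled for sinusoidal coupling, where the Jacobian is a low-rank perturbation of a diagonal matrix [12,13]. Neltner *et al.* [14] computed a critical heterogeneity for a different transition, the instability of the asynchronous state.

Our method is to measure all spike times from the last neuron of the volley and to subtract a multiple of its equation from the others. Convexity of the synaptic kernel then turns the negative coefficients into positive ones. Subtracting a common row is the idea behind ergodicity coefficients for Markov chains [15]. Here the multiple has to depend on frequency, because perturbations also change the period.

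We obtain three results. Theorem 1 gives a stability condition that is necessary and sufficient, apart from the marginal case, for any $N$ and any drives. Theorem 2 treats general kernels at arbitrary coupling strength. For a sharp onset, it shows that the coefficients need to be non-negative only after summation over past periods. Theorem 3 gives the optimal bound on the spread of the drives.

Sec. II describes the model, and Secs. III and IV treat existence and stability. We consider two neurons in Sec. V and $N$ neurons in Sec. VI, and conclude in Sec. VII.

## II. Model

We use the spike response model [4,5] with $N\ge2$ neurons,

$$v_i(t)=I_i+\sum_l\eta(t-t^i_l)-g\sum_{j=1}^N m_j\sum_l\epsilon(t-t^j_l).\tag{2.1}$$

The firing times $t^i_l$ are the times at which $v_i$ reaches 1 from below. The drives $I_i$ are arbitrary, $g>0$, and the weights $m_j>0$ sum to one. The kernel $\eta$ describes reset and recovery, and $\epsilon$ is the postsynaptic potential. Both vanish for $t<0$.

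We assume that $\dot\eta$ is Lipschitz on $(0,\infty)$ and that $\dot\epsilon$ is Lipschitz on the whole line. Thus $\epsilon(0)=\dot\epsilon(0)=0$, which expresses a nonzero rise time. The kernels and their first two derivatives decay exponentially. Bounds on second derivatives are meant almost everywhere.

For a power series $f(\zeta)=\sum_l f_l\zeta^l$ we write

$$\tilde f(\zeta)=\frac{f(1)-f(\zeta)}{1-\zeta}=\sum_{k\ge0}\zeta^k\sum_{l>k}f_l .$$

Fejér's theorem states that $F_0/2+\sum_{k\ge1}F_k\cos k\omega\ge0$ for any convex sequence $F_k$ decreasing to zero [16]. For exponentially decaying coefficients it follows that

$$f_1\ge f_2\ge\dots\ge0\quad\Longrightarrow\quad \operatorname{Re}\tilde f(\zeta)\ge\tfrac12\sum_{l\ge1}f_l,\qquad|\zeta|\le1.\tag{2.2}$$

Fix a period $T$ and a window $0<\sigma<T/2$. Let $a_l=\dot\eta(lT)$, $a(\zeta)=\sum_{l\ge1}a_l\zeta^l$, and $h(\zeta)=a(1)-a(\zeta)=(1-\zeta)\tilde a(\zeta)$. We assume throughout:

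**(H1)** $\epsilon$ is convex on $(-\infty,\sigma]$ and on $[T-\sigma,\infty)$, and $\dot\epsilon(T)<0$.

**(H2)** For some $a_*>0$ and all $|\zeta|=1$, we have $\operatorname{Re}\tilde a\ge a_*/2$ and $\operatorname{Re}h\ge a_*|1-\zeta|^2/2$.

By (H1), $\dot\epsilon$ is non-positive and nondecreasing on $[T-\sigma,\infty)$. By (H2) and the minimum principle, $\operatorname{Re}\tilde a\ge a_*/2$ and $\operatorname{Re}h\ge0$ in the unit disc. Condition (H2) holds with $a_*=a_1$ if $a_1>0$ and $a_1\ge a_2\ge\dots\ge0$, as it does for increasing, concave recovery.

**Remark 1.** Equation (2.1) includes self-coupling. The network of Ref. [5], with coupling $J<0$ and no self-coupling, is obtained by taking $m_j=1/N$, $g=-NJ$, and replacing $\eta$ by $\eta+(g/N)\epsilon$. This lowers $a_*$ by at most $2(g/N)\sum_l l^2|\dot\epsilon(lT)|$.

### A. Integrate-and-fire model

A leaky integrate-and-fire neuron with synaptic current $S(t)$ has

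$$\eta(t)=-e^{-t},\qquad \epsilon(t)=\int_0^te^{-(t-s)}S(s)\,ds .$$

Here $a_l=e^{-lT}$, so (H2) holds. If the current has ended by time $T-\sigma$, the tail of $\epsilon$ is a multiple of $e^{-t}$. For the double exponential $S=e^{-\beta t}-e^{-\alpha t}$ with $\beta\neq1$,

$$\epsilon(t)=\epsilon_0(t)-\frac{e^{-t}-e^{-\alpha t}}{\alpha-1},\qquad \epsilon_0(t)=\frac{e^{-\beta t}-e^{-t}}{1-\beta}.\tag{2.3}$$

## III. Existence of Phase-locked Solutions

A *volley* is a locked state in which neuron $i$ fires at the times $nT-x_i$, labeled so that

$$\sigma\ge x_1\ge\dots\ge x_N=0 .$$

We call $x_i$ the lead of neuron $i$ and $x_1$ the width. Let $E(x)=\sum_{l\in\mathbb Z}\epsilon(x+lT)$, which is convex on $[-\sigma,\sigma]$. All neurons receive the inhibitory potential $W(t)=g\sum_jm_jE(t+x_j)$. The threshold conditions are

$$I_i=1-\sum_{l\ge1}\eta(lT)+W(-x_i).\tag{3.1}$$

The rate at which the inhibition is decaying when neuron $i$ fires is

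$$p_i=-\dot W(-x_i).$$

Since $W$ is convex on $[-x_1,0]$, we have $p_1\ge\dots\ge p_N$.

A solution of (3.1) describes a firing pattern only if there are no other threshold crossings. We call it *regular* if each slope at threshold, $\dot v_i=a(1)+p_i$, is positive, and each $v_i$ is below 1 between its spikes, including the limit just after reset.

We have $\dot E(0)<0$. Whenever $\dot E$ has a zero in $(0,\sigma]$, let $x_*$ be the first one and set

$$D=E(0)-E(x_*).\tag{3.2}$$

Thus $gD$ is the amount by which the inhibition continues to fall after a perfectly synchronous volley.

Solutions of width at most $x_*$ have $p_i\ge0$, so $\dot v_i\ge a(1)=\tilde a(0)>0$. With $\eta_T(s)=\sum_{l\ge0}\eta(s+lT)$, they are regular provided that

$$\eta_T(s)-gE(x+s)<\eta_T(T)-gE(x)\qquad(0^+\le s<T,\ |x|\le x_*).\tag{3.3}$$

To see this, put $x=x_j-x_i$ and average with the weights $m_j$.

**Proposition 1.** *Let $gD>d_1\ge\dots\ge d_N=0$. There is exactly one solution of (3.1) with period $T$, width less than $x_*$, and $I_i-I_N=d_i$. The resulting value of $I_N$ is continuous in $T$ on any interval where these hypotheses hold.*

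*Proof:* Choose $y<x_*$ with $g[E(0)-E(y)]>d_1$. For $x\in[0,y]^N$ let

$$U(s)=g\sum_jm_j[E(x_j-s)-E(x_j)].$$

On $[0,y]$ the slope $U'$ lies between $g|\dot E(y)|>0$ and $g|\dot E(-y)|$. Also $U(0)=0$, and convexity gives $U(y)\ge g[E(0)-E(y)]$. Hence $U(s)=d_i$ has a unique solution $s=\Phi_i(x)\in[0,y]$. The locking equations for the differences are $x=\Phi(x)$.

By convexity, $\partial\Phi_i/\partial x_j=gm_j[\dot E(x_j)-\dot E(x_j-s)]/U'(s)\ge0$. These derivatives sum to

$$1-U'(0)/U'(s)\le1-\dot E(y)/\dot E(-y)<1 .$$

So $\Phi$ is a contraction in the maximum norm. Its fixed point is ordered like the $d_i$ and depends continuously on $T$. Uniqueness follows because $y$ can be taken arbitrarily close to $x_*$. Equation (3.1) with $i=N$ then gives $I_N$. $\Box$

## IV. Stability of phase-locking

Let neuron $i$ fire at $nT-x_i+\delta_i(n)$. We displace all spikes with $n<0$ by at most $\rho$ and let the network evolve from $t=-T/2$. The volley is *stable* if, for small $\rho$, every neuron keeps firing once per cycle and the $\delta_i(n)$ remain $O(\rho)$ and converge exponentially to a common constant. It is *unstable* if arbitrarily small displacements can change an interspike interval by a fixed amount.

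For $|x|\le\sigma$ put

$$e_l(x)=-g\dot\epsilon(lT+x),\qquad A(x,\zeta)=\sum_{l\ge0}e_l(x)\zeta^l .$$

Every $e_l$ is nonincreasing in $x$, and $e_1\ge e_2\ge\dots\ge0\ge e_0$. Also $A(x,1)=-g\dot E(x)$ and $p_i=\sum_jm_jA(x_j-x_i,1)$. Linearizing the threshold conditions gives the series of Ref. [5],

$$\sum_{l\ge1}a_l[\delta_i(n)-\delta_i(n-l)]+\sum_j\sum_{l\ge0}m_je_l(x_j-x_i)[\delta_i(n)-\delta_j(n-l)]=0 .$$

The terms $e_0$ are the negative coefficients. We write this equation as $\sum_lL_l\delta(n-l)=0$, where $L(\zeta)=\sum_lL_l\zeta^l$ has entries

$$L_{ij}(\zeta)=(p_i+h(\zeta))\,1_{i=j}-m_jA(x_j-x_i,\zeta).\tag{4.1}$$

A zero $\zeta$ of $\det L$ corresponds to a multiplier $1/\zeta$. The matrix $L(0)$ is lower triangular, with diagonal $\dot v_i$ and non-negative entries.

The $i$th row of $L$ sums to $(1-\zeta)H_i$, where

$$H_i(\zeta)=\tilde a(\zeta)+\sum_jm_j\tilde A(x_j-x_i,\zeta).$$

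Let

$$P=\sum_jm_j\sum_{l\ge1}e_l(x_j),\qquad M=\sum_{l\ge1}l^2\sup_{|x|\le\sigma}\ddot\epsilon(lT+x),\qquad \gamma_i=\frac{H_i-H_N}{H_N}.$$

The function $H_i-H_N$ has non-negative Taylor coefficients. By (2.2) and (H2), for $|\zeta|\le1$,

$$\operatorname{Re}H_N\ge\tfrac12(a_*+P),\qquad|H_i-H_N|\le gMx_i,\qquad|\gamma_i|\le\frac{2gMx_i}{a_*+P}.\tag{4.2}$$

In particular $\gamma_i\ge0$ for $0\le\zeta\le1$.

Now replace the last column of $L$ by the sum of all columns. Then subtract $1+\gamma_i$ times the last row from row $i$, for each $i<N$. This gives

$$\det L=(1-\zeta)H_N\det R,\qquad R_{ij}=(p_i+h)1_{i=j}-Q_{ij}\quad(i,j<N),\tag{4.3}$$

where

$$Q_{ij}=B_{ij}-\gamma_im_jA(x_j,\zeta),\qquad B_{ij}=m_j[A(x_j-x_i,\zeta)-A(x_j,\zeta)].\tag{4.4}$$

We use (4.4) for $j=N$ as well. By (H1), $B_{ij}$ has non-negative Taylor coefficients, and

$$\sum_{j=1}^NB_{ij}(1)=p_i-p_N.\tag{4.5}$$

The matrix $R(1)$ has a direct meaning. From (3.1), $\partial I_i/\partial x_j=L_{ij}(1)$ and $\partial I_i/\partial T=-H_i(1)$. Hence $R(1)$ is the Jacobian of the drives with respect to the leads when the period adjusts to keep $I_N$ fixed.

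**Theorem 1.** *Suppose that one of the following holds.*

*(a) $\epsilon(t)=c_0e^{-\mu t}$ for $t\ge T-\sigma$, and $0\le a_{l+1}\le e^{-\mu T}a_l$ for all $l\ge1$. The coupling $g$ is arbitrary.*

*(b) $\ddot\epsilon\ge c_1>0$ on $[T-\sigma,T+\sigma]$, and $g\le g_0$. Here $g_0>0$ depends only on $\epsilon$, $T$, $\sigma$ and upper bounds for $1/a_*$ and $\sum l^3|a_l|$.*

*Then, for any $N$, weights and drives, a regular volley is stable if the least real eigenvalue $\lambda$ of $R(1)$ is positive and unstable if it is negative. In particular, it is stable if $p_N>0$ and unstable if $p_{N-1}<0$.*

*Proof:* We use the following facts about a real matrix with non-positive off-diagonal entries [17]. Its least real eigenvalue exists, is continuous in the entries, and is at most any diagonal entry. This eigenvalue is positive if and only if the matrix maps some positive vector to a positive vector. Equivalent conditions are that all leading principal minors are positive, or that the inverse exists and is non-negative.

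Lemma 1 below shows that

$$Q_{ij}(\zeta)\ge0\quad(0\le\zeta\le1),\tag{4.6}$$

$$\frac{|Q_{ij}(\zeta)|}{|p_i+h(\zeta)|}\le\frac{Q_{ij}(1)}{p_i}\quad(|\zeta|=1,\ p_i>0).\tag{4.7}$$

By (4.6), the facts above apply to $R(\zeta)$ for $0\le\zeta\le1$.

Suppose $\lambda>0$. There is a positive vector $u$ with $\sum_{j<N}Q_{ij}(1)u_j<p_iu_i$, so $p_i>0$ for $i<N$. By the maximum principle, (4.7) holds in the closed disc. Therefore $R(\zeta)\operatorname{diag}(u)$ is strictly diagonally dominant there. Stability follows from (4.3) and Lemma 2.

Suppose $\lambda<0$. We first show that the leading principal minors of $R(0)$ are positive. Restrict $L(0)$ to the indices $1,\dots,k,N$ and replace its last column by the entries $H_i(0)$. The determinant is $H_N(0)$ times the $k$th leading minor of $R(0)$. Subtracting the first $k$ columns from the last leaves a lower triangular matrix. Its diagonal is $\dot v_1,\dots,\dot v_k$ and $\sum_{j>k}L_{Nj}(0)\ge\dot v_N$, so the minor is positive.

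The least real eigenvalue of $R(\zeta)$ is thus positive at $\zeta=0$ and negative at $\zeta=1$. It vanishes in between, and Lemma 2 gives instability.

Finally, (4.4)–(4.6) give

$$p_i-\sum_{j<N}Q_{ij}(1)\ \ge\ p_i-\sum_{j\le N}Q_{ij}(1)=(1+\gamma_i(1))\,p_N .$$

So $p_N>0$ implies $\lambda>0$. On the other hand, $\lambda\le R_{N-1,N-1}(1)\le p_{N-1}$. $\Box$

**Lemma 1.** *Under (a) or (b), inequalities (4.6) and (4.7) hold for all $i<N$ and $j\le N$.*

*Proof:* In case (a), let $q=e^{-\mu T}$ and $K=gc_0\mu>0$. Then

$$A(x,\zeta)=e_0(x)+Ke^{-\mu x}\frac{q\zeta}{1-q\zeta},\qquad H_i=\tilde a+\frac{Pe^{\mu x_i}}{1-q\zeta}.$$

Hence $\gamma_i=(e^{\mu x_i}-1)P/\Gamma$, where $\Gamma=(1-q\zeta)\tilde a+P$.

Each Taylor coefficient of $\tilde a$ is at most $q$ times the previous one. So $\Gamma$ is a positive constant minus a series with non-negative coefficients, and $\Gamma(1)>0$. The geometric series shows that $1/\Gamma$, and hence $\gamma_i$, has non-negative coefficients. Substitution in (4.4) gives

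$$\frac{Q_{ij}}{m_j}=[e_0(x_j-x_i)-e_0(x_j)]+\gamma_i|e_0(x_j)|+Ke^{-\mu x_j}(e^{\mu x_i}-1)\frac{q\zeta\,\tilde a}{\Gamma}.$$

All three terms have non-negative coefficients. This proves (4.6). It also proves (4.7), since $|p_i+h|\ge p_i$.

In case (b), take $g\le1$ and let $C$ denote constants with the same dependence as $g_0$. If $x_i=0$ then $Q_{ij}=0$, so assume $x_i>0$. On the closed disc $|H_N|\ge a_*/2$. It follows that $\gamma_i$ and its first two derivatives are bounded by $Cgx_i$, and $Q_{ij}$ and its first two derivatives by $Cgm_jx_i$.

For $0\le\zeta\le1$, the $l=1$ term gives $B_{ij}\ge c_1\zeta gm_jx_i$. Since $e_0\le0$, we also have $\gamma_im_jA(x_j,\zeta)\le C\zeta g^2m_jx_i$. For small $g$ we obtain $Q_{ij}(\zeta)\ge c_1\zeta gm_jx_i/2$, which proves (4.6).

The function $|Q_{ij}(e^{i\omega})|^2$ is even in $\omega$, and its second derivative is at most $C(gm_jx_i)^2$. With the lower bound on $Q_{ij}(1)$, this gives

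$$|Q_{ij}(e^{i\omega})|^2\le Q_{ij}(1)^2(1+C\omega^2).$$

For $|\omega|\le\pi$ we have $|h|\ge a_*|\omega|/\pi$ and $p_i\le Cg$. Hence

$$|p_i+h|^2\ge p_i^2+|h|^2\ge p_i^2\,[1+\omega^2/(Cg)^2].$$

These two bounds give (4.7) for small $g$. $\Box$

**Lemma 2.** *A regular volley is stable if the only zero of $\det L$ in the closed unit disc is a simple zero at $1$. It is unstable if $\det L$ has a zero in the open disc.*

This is a linearization principle of standard type. We prove it in Appendix A because the memory is infinite and spikes may change order.

**Remark 2.** When all leads vanish, $Q=0$ and the condition is $p_N>0$, which is the locking theorem of Ref. [4]. In general, $\lambda>0$ means that raising the drive of any neuron other than the last reduces none of the leads, to first order. Within the scope of Theorem 1, a volley can lose stability only at $\lambda=0$, where there is a second multiplier equal to 1.

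### A. General kernels at arbitrary coupling

We now drop (a) and (b). When $x_*$ exists, define

$$b=\dot\epsilon(x_*)=\sum_{l\ge1}|\dot\epsilon(lT+x_*)|,\qquad c=\inf_{(0,x_*)}\ddot\epsilon,$$

$$\Lambda=\max\Big\{\frac1{a_*}\sum_{l\ge1} l^2|a_l|,\ \frac1b\sum_{l\ge1}l^2|\dot\epsilon(lT)|\Big\}\ge1 .$$

We say that the onset is *sharp* if $c>0$ and

$$c\ge20\Lambda^2M.\tag{4.8}$$

This compares the curvature of $\epsilon$ at its onset with the curvature of its tail. It does not involve $g$, $N$ or the drives.

**Theorem 2.** *For any $g$, $N$, weights and drives, a regular volley is stable if either*

*(i) $p_N>4gMx_1$, or*

*(ii) the onset is sharp and $x_1\le x_*$.*

*It is unstable if two neurons fire together at a time when $\dot W>0$.*

The condition $x_1\le x_*$ ensures that all summed coefficients $\sum_le_l(x_j-x_i)$ are non-negative. In the weak coupling limit, (ii) thus corresponds to the criterion of Ref. [11].

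*Proof:* If $x_i=x_k$ with $i\ne k$, the vector with entries $m_k$ at $i$, $-m_i$ at $k$, and zero elsewhere is an eigenvector of $L$. Its eigenvalue $p_i+h(\zeta)$ equals $\dot v_i>0$ at $\zeta=0$ and $p_i$ at $\zeta=1$. If $p_i<0$ it vanishes in between, which proves the last statement.

For stability we show that $p_N>0$ and

$$\sum_{j\le N}|Q_{ij}|<|p_i+h|\qquad(|\zeta|=1,\ i<N).\tag{4.9}$$

The ratio of the two sides is subharmonic. Hence $R$ is strictly diagonally dominant in the closed disc, and Lemma 2 applies.

(i) We have $\sum_jm_j\sum_l|e_l(x_j)|=2P-p_N\le2P$. By (4.2), (4.4) and (4.5), the left side of (4.9) is at most $p_i-p_N+4gMx_1<p_i$.

(ii) Let $\theta=M/c$, so that $\theta\le\Lambda\theta\le\Lambda^2\theta\le1/20$. Since $P\ge gb$ and $b\ge cx_*$, (4.2) gives

$$|\gamma_i|\le2Mx_i/b\le2\theta.\tag{4.10}$$

On $[0,x_*]$ we have $A(x,1)\ge gc(x_*-x)$. Therefore $p_N>0$ and

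$$\sum_jm_j(x_*-x_j)\le\frac{p_N}{gc}.\tag{4.11}$$

The $l=0$ term of $B_{ij}$ gives

$$B_{ij}(1)\ge gc\,m_j\min(x_i,x_j)\ge gc\,m_jx_ix_j/x_*.\tag{4.12}$$

Fix $|\zeta|=1$ and $i$ with $x_i>0$; the other rows of $Q$ vanish. Let

$$f(x)=\tilde A(x-x_i,\zeta)-(1+\gamma_i)\tilde A(x,\zeta).$$

By the definition of $\gamma_i$, its mean is $\bar f=\sum_jm_jf(x_j)=\gamma_i\tilde a$. Using $A(x,\zeta)=A(x,1)-(1-\zeta)\tilde A(x,\zeta)$, we obtain

$$Q_{ij}=\Big[B_{ij}(1)-\gamma_ih\,\frac{m_jx_j}{x_*}\Big]-\gamma_ih\,m_j\frac{x_*-x_j}{x_*}-\gamma_im_jA(x_j,1)-(1-\zeta)m_j[f(x_j)-\bar f].\tag{4.13}$$

We sum the moduli of the last three terms over $j$.

- Since $|h|\le2\Lambda a_*$, (4.2) gives $|\gamma_ih|\le4\Lambda gMx_*$. By (4.11), the second term contributes at most $4\Lambda\theta p_N$.
- The third contributes $|\gamma_i|p_N\le2\theta p_N$.
- The Lipschitz constant of $f$ on $[0,x_*]$ is at most $2gM(1+\theta)$. Also $\sum_j m_j|f(x_j)-\bar f|\le2\sum_j m_j|f(x_j)-f(x_*)|$. By (4.11), the fourth contributes at most $8\theta(1+\theta)p_N$.

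The total is at most $0.72\,p_N$.

By (4.12), the bracket in (4.13) equals $B_{ij}(1)(1-s_j\kappa h/p_i)$, where $0\le s_j\le1$ and

$$\kappa(\zeta)=\frac{\gamma_i(\zeta)\,p_i}{gc\,x_i}.$$

We claim that

$$|p_i-\kappa h|\le|p_i+h|.\tag{4.14}$$

Assume this for the moment. Since also $p_i\le|p_i+h|$, convexity gives $|p_i-s_j\kappa h|\le|p_i+h|$. By (4.5), the brackets then contribute at most

$$(p_i-p_N)\,|p_i+h|/p_i\le|p_i+h|-p_N ,$$

and (4.9) follows.

It remains to prove (4.14). We have $p_i\le A(-x_*,1)\le g(b+2Mx_*)\le1.1\,gb$, so (4.10) gives $|\kappa|\le2.2\,\theta\le0.11$. In the disc,

$$|H_N'|\le\tfrac12\Lambda(a_*+gb)\le\Lambda|H_N|,\qquad |(H_i-H_N)'|\le \tfrac12 gMx_i .$$

Hence $|\gamma_i'|\le3\Lambda Mx_i/b$ and $|\kappa'|\le3.3\,\Lambda\theta$.

Because $\kappa$ has real Taylor coefficients,

$$|\operatorname{Im}\kappa(\zeta)|=\tfrac12|\kappa(\zeta)-\kappa(\bar\zeta)|\le3.3\,\Lambda\theta\,|1-\zeta| .$$

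Also $|\operatorname{Im}h|\le\Lambda a_*|1-\zeta|$. With (H2), these bounds give

$$\operatorname{Re}[(1+\kappa)h]\ge a_*|1-\zeta|^2\,(0.445-3.3\,\Lambda^2\theta)\ge0 .$$

Therefore

$$|p_i+h|^2-|p_i-\kappa h|^2=2p_i\operatorname{Re}[(1+\kappa)h]+(1-|\kappa|^2)|h|^2\ge0,$$

which is (4.14). $\Box$

## V. Two neuron network

Take $m_1=m_2=1/2$, $J=-g/2$ and $x_1=\phi T$. The locking equation is $I_1-I_2=G(\phi)$, where $G(\phi)=J[E(\phi T)-E(-\phi T)]$. References [3,5] give $G'(\phi)>0$ as a necessary condition for stability.

Here $R$ is a scalar, and (4.3) gives

$$R(1)=\frac{G'(\phi)}{T}+\gamma_1(1)\,J\dot E(\phi T).\tag{5.1}$$

Under (a) or (b), the sign of (5.1) decides stability. The second term accounts for the change of period that accompanies a change of phase.

At a point $\phi>0$ of the window where $G'=0$, we have $J\dot E(\phi T)=-J\dot E(-\phi T)<0$ and $\gamma_1(1)>0$. So (5.1) is negative there. Regular volleys near such a point are unstable even when $G'>0$, and the older condition is not sufficient.

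## VI. $N$ Coupled Neurons

### A. Tolerance of heterogeneity

The *spread* of the drives is $\max I_i-\min I_i$. Let $\Omega$ be the difference between the maximum and the minimum of $E$ on $[-\sigma,\sigma]$.

**Theorem 3.** *Suppose that $x_*$ exists, the onset is sharp, and (3.3) holds.*

*(i) For any $N$, any weights, and any differences of drives with spread less than $gD$, the volley of Proposition 1 is stable.*

*(ii) The bound $gD$ is optimal. Let $N\ge3$ and $m_j=1/N$. Suppose that $N-1$ neurons have a common drive, which exceeds that of the remaining neuron by $d>g(D+2\Omega/N)$. Then no regular volley of period $T$ and width at most $\sigma$ is stable.*

*Proof:* Part (i) follows from Proposition 1, condition (3.3) and Theorem 2(ii).

For (ii), suppose that such a volley is stable, and let the slow neuron fire at $t_s$. By (3.1), $W$ has a common value at the firing times of the fast neurons, and is lower by $d$ at $t_s$. Since $W$ is convex across the volley, there is at most one such firing time on each side of $t_s$.

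At a firing time later than $t_s$ we have $\dot W>0$, so by Theorem 2 at most one fast neuron fires then. Hence at least $N-2$ neurons fire together at some $t_0<t_s$. It follows that

$$d=W(t_0)-W(t_s)\le g\,\frac{N-2}{N}\,[E(0)-E(t_s-t_0)]+\frac{2g\Omega}{N}\le g\Big(D+\frac{2\Omega}{N}\Big),$$

which is a contradiction. $\Box$

### B. Integrate-and-fire neurons

For the kernel (2.3), the tolerance can be evaluated at prescribed drives. Let

$$F(T)=\frac1{1-e^{-T}}+\frac{g}{1-\beta}\Big[\frac1{e^{\beta T}-1}-\frac1{e^T-1}\Big].$$

This is the drive at which identical neurons with zero rise time fire together with period $T$. Fix $g>0$ and $T_0>2\ln\beta/(\beta-1)$, and set $I=F(T_0)$. Define

$$b_0=\frac1{1-\beta}\Big[\frac{\beta}{e^{\beta T_0}-1}-\frac1{e^{T_0}-1}\Big],\qquad d_c=\frac g\alpha\,\big[b_0+(1-b_0)\ln(1-b_0)\big].\tag{6.1}$$

The slope of $u/(e^u-1)$ lies between $-1/2$ and $0$ for $u>0$, so $0<b_0<1/2$.

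**Proposition 2.** *Let $0<\nu<1$ and $Y>-\ln(1-b_0)$. There are $\alpha_0$ and $N_0$ such that the following hold for $\alpha\ge\alpha_0$.*

*(i) Every network with least drive $I$ and spread at most $(1-\nu)d_c$ has a stable volley, whatever its size and weights.*

*(ii) For $N\ge N_0$ and equal weights, the network with one drive $I$ and all other drives $I+(1+\nu)d_c$ has no stable volley of width at most $Y/\alpha$.*

The proof is in Appendix B. For small $b_0$, $d_c\simeq gb_0^2/(2\alpha)$. The tolerance is proportional to the rise time and to the square of the slope left over from earlier volleys. It does not shrink as the network grows.

## VII. Discussion and Conclusions

The negative coefficients that arise in a heterogeneous volley need not be small for the volley to be stable. They have an order, since the last neuron feels the most new inhibition from each of the others. Theorem 1 uses this order to replace the sufficient condition of Ref. [5] by an exact one. It locates the loss of stability in the stage where the minimum of the inhibition falls between the last two spikes.

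Theorem 3 gives the largest spread of drives that is safe for all networks. This is the distance by which the inhibition keeps falling after a synchronous volley. A fast synapse makes the distance small, which offers an explanation for the fragility seen in simulations [1,2].

Our analysis has several limits. Stability is local, the coupling is all-to-all, and the volley must lie in the window where the kernel is convex. The marginal case $\lambda=0$ is not decided. The exact condition is proved only under (a) or (b). For other tails at strong coupling, including the double exponential, Theorem 2 leaves open some volleys wider than $x_*$. Particular distributions of drives may therefore tolerate more than $gD$, by an amount that we have not determined.

## Appendix A: Proof of Lemma 2

Constants in this appendix may depend on the volley, but not on $n$ or $\rho$.

*One spike per cycle.* Suppose that all spikes before cycle $n$ are displaced by at most a small $\rho$. By regularity, there is $k>0$ with the following property for all small $s$. Each unperturbed potential, continued without reset, has slope at least $k$ within $s$ of its firing time. Earlier in the cycle it stays below $1-ks$.

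Take the distinct firing times of the volley in order. Displacements of earlier spikes change potentials and slopes by $O(\rho)$. Spikes in the same window change them by $O(s^2)$ and $O(s)$, respectively, since $\epsilon(0)=\dot\epsilon(0)=0$. For small fixed $s$ and $\rho\ll s$, each neuron therefore crosses threshold in its window and not before.

The threshold condition gives $k|\delta_i(n)|\le O(\rho)+O(\max_j\delta_j(n)^2)$, where the maximum is over that window. Hence $\delta_i(n)=O(\rho)$. After reset, the potential measured from the neuron's own spike is within $O(\rho)$ of its unperturbed course. So the neuron does not fire again in that cycle.

*The perturbation equation.* Expanding the threshold conditions gives, for some $q<1$,

$$\sum_{l\ge0}L_l\delta(n-l)=\mathcal N(n),\qquad|\mathcal N(n)|\le C\sum_{l\ge0}q^l\max_{i,j}|\delta_i(n)-\delta_j(n-l)|^2,\tag{A1}$$

with $L_l=O(q^l)$. This holds whatever the order of the spikes, because $\dot\epsilon$ is Lipschitz on the whole line.

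Let $Z(n)$ be the Taylor coefficients of $L(\zeta)^{-1}$. Then

$$\delta(n)=\sum_{k=0}^nZ(n-k)\,[w(k)+\mathcal N(k)],\tag{A2}$$

where $w(k)=-\sum_{l>k}L_l\delta(k-l)=O(\rho q^k)$ comes from the initial history.

*Stability.* The only pole of $L^{-1}$ in a disc of radius greater than 1 is a simple pole at 1. The range of its residue is $\ker L(1)$, which is spanned by $\mathbf 1=(1,\dots,1)^{\mathsf T}$. Hence $Z(n)=\mathbf 1z^{\mathsf T}+O(r_0^n)$ for some vector $z$ and some $r_0<1$.

Choose $r$ with $\max(r_0,\sqrt q)<r<1$, and assume that $|\mathcal N(k)|\le\rho r^k$ for $0\le k<n$. Put

$$s_n=z^{\mathsf T}\sum_{0\le k<n}[w(k)+\mathcal N(k)]=O(\rho).$$

By (A2), $\delta(k)-s_n\mathbf 1=O(\rho r^k)$ for $0\le k<n$. The same bound is immediate for $k<0$.

The first step shows that cycle $n$ has one spike per neuron and that $y=\delta(n)-s_n\mathbf 1=O(\rho)$. Since $L(1)\mathbf 1=0$, (A1) gives $L_0y=O(\rho r^n)+O(|y|^2)$, and so $y=O(\rho r^n)$. Then $\mathcal N(n)=O(\rho^2r^{2n})$, which closes the induction for small $\rho$. The sequence $s_n$ converges exponentially, and stability follows.

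*Instability.* Let $\zeta_0$ be a zero of $\det L$ of least modulus, and put $r=1/|\zeta_0|>1$. Let $\xi$ be a unit null vector of $L(\zeta_0)$, chosen real if $\zeta_0$ is real. The sequence $\delta^0(n)=\rho\operatorname{Re}(\zeta_0^{-n}\xi)$ solves the linear equation, and we use it as the history for $n<0$.

Then $\delta(n)-\delta^0(n)=\sum_{k=0}^nZ(n-k)\mathcal N(k)$, with $Z(n)=O(r^{3n/2})$. Suppose that $|\delta(k)|\le2\rho r^k$ for $k<n$. The first step and (A1) give $\mathcal N(k)=O(\rho^2r^{2k})$ for $k\le n$, and hence

$$\delta(n)-\delta^0(n)=O(\rho^2r^{2n}).$$

The induction continues as long as $\rho r^n\le\rho_1$, for a small $\rho_1$ independent of $\rho$.

For at least one of any two consecutive $n$, $|\delta^0(n)-\delta^0(n-1)|$ exceeds a fixed multiple of $\rho r^n$. Taking the last two admissible $n$, we find an interspike interval that differs from $T$ by an amount independent of $\rho$. $\Box$

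## Appendix B: Proof of Proposition 2

Take $\sigma=Y/\alpha$. Limits are for $\alpha\to\infty$ and are uniform for $T$ in a small fixed neighborhood of $T_0$. Let $b(T)$ denote the expression for $b_0$ with $T$ in place of $T_0$.

*Convexity and sharpness.* The function $e^t\ddot\epsilon_0(t)$ is increasing and vanishes at $t_c=2\ln\beta/(\beta-1)$. Also $\ddot\epsilon\ge\ddot\epsilon_0-e^{-t}/(\alpha-1)$. Fix $s_0>0$ such that $T-2s_0$ stays above $t_c$ by a fixed margin. For large $\alpha$, $\epsilon$ is then convex and decreasing on $[T-2s_0,\infty)$.

For $0<y\le Y$, Eq. (2.3) gives

$$\alpha^{-1}\ddot\epsilon(y/\alpha)\to e^{-y},\qquad\dot E(y/\alpha)\to1-e^{-y}-b(T).$$

Thus (H1) holds, $b\to b(T)$, and

$$\alpha x_*\to-\ln(1-b(T)),\qquad\alpha D\to b(T)+(1-b(T))\ln(1-b(T)).$$

The constant $c$ grows in proportion to $\alpha$, while $M$ and $\Lambda$ stay bounded. So the onset is sharp. Since $\dot E$ is bounded, $\Omega=O(1/\alpha)$.

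*Regularity.* Here $\eta_T(s)=-e^{-s}/(1-e^{-T})$ is strictly increasing. For $T-s_0\le s<T$ and $|x|\le x_*$, we have $E(x+s)\ge E(x)$, because $E$ decreases on $[-2s_0,x_*]$. This gives (3.3) for these $s$.

For $s\le T-s_0$, the difference $\eta_T(T)-\eta_T(s)$ is bounded below by a positive constant. The function $E$ converges uniformly to the periodization of $\epsilon_0$. This limit is continuous, rises at $0^+$ with slope $1-b(T)>0$, and has at most one critical point in $(0,T)$. Its minimum is therefore at $0$. Hence $E(x+s)-E(x)\ge-o(1)$, and (3.3) holds for large $\alpha$.

*The period.* For any volley of width at most $Y/\alpha$, (3.1) gives $I_i=F(T)+o(1)$, uniformly in $N$ and the weights. The function $F$ is strictly decreasing, because $r/\sinh^2(rT/2)$ decreases in $r$.

For (i), shrink the neighborhood of $T_0$ so that $(1-\nu)d_c<gD$ throughout it for large $\alpha$. By Proposition 1, $I_N$ is continuous in $T$. It lies on opposite sides of $I$ at the two ends of the neighborhood, so it equals $I$ at some period. Theorem 3(i) applies there.

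For (ii), $W\ge0$ implies $T\ge\ln[I/(I-1)]$. The estimate $I=F(T)+o(1)$ is uniform on that whole range, so $T\to T_0$. Then $(1+\nu)d_c>g(D+2\Omega/N)$ for all $N$ above a bound independent of $\alpha$, and Theorem 3(ii) applies. $\Box$
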